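# A short proof of a PTAS for TSP over parallel segments of arbitrary lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghaseminia and Salavatipour gave a $(1+\varepsilon)$-approximation, running in time $n^{O(\lambda/\varepsilon^3)}$, for the shortest tour that visits $n$ parallel segments with lengths in $[1,\lambda]$. We give a short, self-contained proof of a stronger theorem. Our algorithm is deterministic, allows arbitrary lengths, and runs in time $n^{O(1/\varepsilon)}$.

## 1. Introduction

A *tour* of a set of segments in the plane is a closed curve that meets all of them. We write $\mathrm{opt}$ for the length of a shortest tour.

**Previous results.** For points, Arora [2] and Mitchell [8] gave polynomial-time approximation schemes (PTASs). For parallel unit segments, Arkin and Hassin [1] obtained the ratio $3\sqrt2+1$, and Dumitrescu and Mitchell [4] improved it to $3\sqrt2$. For disjoint segments of arbitrary lengths, a constant ratio follows from Mitchell [9]. With arbitrary directions the problem is APX-hard [5].

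The best previous result for parallel segments is due to Ghaseminia and Salavatipour [7, Theorem 1]. It is a PTAS with running time $n^{O(\lambda/\varepsilon^3)}$ when all lengths lie in $[1,\lambda]$. To our knowledge, theirs is the only proof of that theorem, and no PTAS was known for unrestricted lengths.

> **Theorem 1.** Given $n$ parallel segments of arbitrary lengths in the plane and $\varepsilon\in(0,1]$, a tour of length at most $(1+\varepsilon)\,\mathrm{opt}$ can be computed deterministically in time $n^{O(1/\varepsilon)}$.

**What is new.** Theorem 1 contains the theorem of [7], removes its restriction on lengths, and improves its exponent. The proof in [7] uses about thirty lemmas. It classifies the reflections, zig-zags, sinks, loops and ladders of an optimal tour, invokes Arora's structure theorem for randomly shifted quadtrees, and nests two dynamic programs. Our proof consists of two lemmas, a patching step and one dynamic program. It needs no analysis of the shape of an optimal tour and relies on no earlier approximation result.

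**The idea.** Let the segments be vertical. We cut the plane recursively so that the tour enters each region only $O(m)$ times, where $m=\Theta(1/\varepsilon)$. Vertical cuts split no segment, and we use them where they cross the tour $O(m)$ times. Horizontal cuts, called *bars*, do split segments. We add each bar to the tour in full, so it visits every segment that it splits. A bar is placed only where $m$ strands of the tour run above it and $m$ below it in the current region. All bars together therefore have length at most about $\mathrm{opt}/m$. Such a bar need not reach across the whole region, so we allow L-shaped regions as well as rectangles.

**Credit.** Charging a cut to $m$ strands on each side is Mitchell's idea [8], and the patching step is a version of Arora's [2]. Horizontal detours along cuts also appear in [7]. Recursion on polygons of constant complexity was used for independent sets of rectangles in [6, 10]. Our three-way cut resembles the tripods of [3].

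## 2. The algorithm

Write the segments as $s_j=\{x_j\}\times[b_j,t_j]$ with $x_1\le\dots\le x_n$, and identify them with their indices. By repeating a segment we may assume $n\ge3$.

An *order* $\pi$ is a linear ordering of the segments. Its *cost* is the least length of a closed polygon that has one vertex on each segment and visits these vertices in the order $\pi$. The least cost of an order is $\mathrm{opt}$. A *run* of a set $X$ of segments is a maximal stretch of consecutive elements of $\pi$ that belong to $X$.

A *block* is a set of the form
$$\{j:\ j\in I,\ b_j\in I',\ t_j\in I''\},$$
where $I,I',I''$ are intervals. There are $O(n^6)$ blocks. Singletons are blocks, and so is the intersection of two blocks. Let $\mathcal F$ be the family of nonempty unions of two blocks.

Given $\pi$, call a set $X$ *$r$-simple* if

- $X\in\mathcal F$ and $X$ has at most $r$ runs, and
- $X$ is a singleton or a disjoint union of two, three or four $r$-simple sets.

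Call $\pi$ *$r$-simple* if the set of all segments is $r$-simple.

> **Theorem 2.** For every integer $m\ge10$ there is an $8m$-simple order of cost at most $(1+6/m)\,\mathrm{opt}$.

We prove Theorem 2 in Sections 3 and 4. The algorithm never computes any object constructed there.

**Proof of Theorem 1 from Theorem 2.** Put $m=\lceil12/\varepsilon\rceil$ and $r=8m$.

*Candidate points.* Let $u=\min_j t_j$ and $v=\max_j b_j$. If $v\le u$, one horizontal line meets all segments, and going back and forth along it is optimal. So assume $u<v$. Then $\mathrm{opt}\ge2(v-u)$. On each segment, take the part with heights in $[u,v]$ and place *candidates* at its ends and at spacing at most $\varepsilon(v-u)/(2n)$ between them. This needs $O(n^2/\varepsilon)$ candidates in all.

Take the order $\pi$ of Theorem 2 and a polygon attaining its cost. Clamp the height of each vertex to $[u,v]$. The vertices stay on their segments and no edge gets longer. Then move each vertex to the nearest candidate of its segment, which adds at most $\varepsilon(v-u)\le\varepsilon\,\mathrm{opt}/2$ to the length. The resulting polygon $P$ has length at most $(1+\varepsilon)\,\mathrm{opt}$.

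*Dynamic program.* A *state* is a set $X\in\mathcal F$ with a list of at most $\rho=\min(r,n)$ pairs of candidates. A *solution* for the state picks one candidate of each segment of $X$ and arranges them into paths whose first and last points are the listed pairs. A single point counts as a path.

Process the sets $X$ by increasing size. Singletons are trivial. For a larger $X$, try

- every partition of $X$ into two, three or four members of $\mathcal F$,
- every choice of one stored solution for each part, and
- every way of concatenating their paths, by straight edges, into at most $\rho$ paths.

Store the shortest solution found for each state. Finally, close up each stored one-path solution for the set of all segments, and output the shortest of these tours.

If $X$ is $r$-simple for $\pi$, its runs are subpaths of $P$, and their endpoints define a state. Each run of $X$ is a concatenation of runs of its parts. By induction, the solution stored for this state is no longer than these subpaths together. Hence the output is no longer than $P$.

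*Running time.* The total number of trials is $(n/\varepsilon)^{O(\rho)}$. If $n\ge1/\varepsilon$, this is $n^{O(1/\varepsilon)}$. Otherwise it is $(1/\varepsilon)^{O(n)}$, which is again $n^{O(1/\varepsilon)}$ because $z/\ln z$ increases for $z\ge3$. ∎

Here we count arithmetic operations, including square roots. For rational input in the bit model, round all distances up to multiples of $\varepsilon(v-u)/n$. This loses at most another $\varepsilon\,\mathrm{opt}/2$, which is absorbed by rescaling $\varepsilon$.

## 3. Cutting the plane

### General position

There are finitely many orders, so it suffices to prove Theorem 2 with an arbitrarily small additive error.

For a tiny $\eta>0$, move each $s_j$ to the right by $j\eta$ and extend it by $\eta$ at both ends. This leaves the family of blocks unchanged and changes the cost of each order by $O(n^2\eta)$. The segments now have positive lengths and distinct $x$-coordinates.

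Take an optimal polygon and move its vertices slightly along their segments to generic heights. We obtain a polygon $T$ whose length $|T|$ is arbitrarily close to $\mathrm{opt}$. Its edges have distinct, finite, nonzero slopes, and no point lies on three edges.

Choose $\delta>0$ smaller than every gap $x_{j+1}-x_j$, and so small that each horizontal segment of length $\delta$ meets at most two edges. By compactness, every sufficiently small $\delta$ works. Draw vertical *gridlines* at spacing $\delta$. The closed strips between consecutive gridlines are *columns*. A *mark* is a point where $T$ crosses the midline of a column. An edge of length $\ell$ carries at most $\ell/\delta+1$ marks, so
$$\delta\cdot\#\{\text{marks}\}\le|T|+n\delta. \tag{1}$$

Shift the grid so that no input segment lies on a gridline or midline, and so that

> **(G)** the vertices of $T$ and the crossings of its edges with gridlines and midlines all have different heights.

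Since the slopes are distinct and nonzero, only finitely many shifts in $[0,\delta)$ fail.

### Cells and windows

A *cell* is the closed part of a column between two different heights. Its marks are the marks in its interior. We have:

> **(C)** $T$ meets each vertical side of a cell with $q$ marks at most $q+6$ times.

Indeed, at most two edges end in the column, at most two meet the top of the cell, and at most two meet its bottom. Every other edge that meets the cell crosses it from side to side and leaves a mark.

A *window* is a rectangle or an L-shape formed by one cell from each of one or more consecutive columns. Its leftmost and rightmost sides are its *ends*. An L-shape has a third vertical side, its *step*. A window is *good* if $T$ meets each end at most $6m$ times and the step, if there is one, at most $2m$ times.

The first lemma says where to put a bar.

> **Lemma 3.** Let $W$ be a window in which every cell has more than $3m$ marks, and let $k$ be one of its columns. For each column $i$ of $W$, let $f_i<g_i$ be the heights of the $(m+1)$-st lowest and the $(m+1)$-st highest mark of its cell.
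>
> There are a height $y$ and gridlines $\alpha,\beta,\gamma$, with $\alpha<\beta$ and column $k$ between $\alpha$ and $\beta$, such that the following hold. Call the horizontal segment at height $y$ from $\min(\alpha,\gamma)$ to $\max(\beta,\gamma)$ the *bar*.
>
> **(a)** Each of $\alpha,\beta$ contains an end of $W$ or borders a column $i$ with $g_i\le y$. The line $\gamma$ borders a column $i$ with $f_i\ge y$.
>
> **(b)** $f_i\le y\le g_i$ for every column $i$ that the bar traverses.
>
> **(c)** The bar passes through a mark of a cell of $W$.

**Proof.** Let $G_i$ be the minimum of $g$ over the columns from $k$ to $i$ inclusive. Put
$$h_i=\min(f_i,G_i),\qquad y=\max_i h_i .$$
Among the columns with $h_i=y$, let $c$ be one nearest to $k$. Let $\gamma$ be the side of $c$ facing $k$, or either side if $c=k$. Walking left from the midline of $k$, let $\alpha$ be the first gridline that contains an end of $W$ or borders a column with $g_i\le y$. Define $\beta$ in the same way, walking right. Since $f_c\ge h_c=y$, (a) holds.

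For (b), first note that $f_k=h_k\le y\le G_c\le g_k$. Any other column $i$ traversed by the bar satisfies one of the following.

- It lies strictly between $k$ and $c$. Then $G_i\ge G_c\ge y$, and $h_i<y$ by the choice of $c$.
- It lies between $\alpha$ and $\beta$. Then $G_i>y$ by the choice of $\alpha$ and $\beta$, and $h_i\le y$.

In both cases $h_i<G_i$, so $f_i=h_i\le y\le G_i\le g_i$.

For (c), suppose first that $G_c=y$. Then $y=g_i$ for some column $i$ from $k$ to $c$. We have $i\ne c$, since $g_c>f_c\ge y$, so the bar traverses column $i$. If instead $G_c>y$, then $y=f_c$ and column $c$ lies between $\alpha$ and $\beta$. ∎

> **Lemma 4.** There is a finite rooted tree of good windows with the following properties.
>
> 1. The root contains $T$ and all segments in its interior, and every leaf is a cell.
> 2. Every window that is not a leaf is cut into its two or three children along gridlines and at most one bar. The bar splits each cell that it traverses into two cells, which go to different children.
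> 3. Every bar passes through a mark, and different bars have different heights.
> 4. The total length $\Lambda$ of the bars is at most $(|T|+n\delta)/m$.

**Proof.** Start with a large rectangle, which is good. Cut each good window $W$ as follows.

**Case 1: some cell of $W$ has at most $3m$ marks.** If $W$ is this cell, it is a leaf. Otherwise its children are this cell and the nonempty parts of $W$ to its left and right. No new step arises. Each end of a child is an end of $W$, or is covered by a side of the cell together with the step of $W$. In the latter case, by (C), $T$ meets it at most $(3m+6)+2m\le6m$ times. So the children are good.

**Case 2: every cell of $W$ has more than $3m$ marks.** After reflecting if necessary, $W$ has a flat floor, and its ceiling has height $A$ to the left of a gridline $\sigma$ and height $B\ge A$ to its right. For a rectangle, take $A=B$ and let $\sigma$ contain the left end.

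Apply Lemma 3 with $k$ the column immediately to the right of $\sigma$. Thus $\alpha\le\sigma<\beta$. By (b), the bar splits each cell that it traverses into an upper and a lower *half*, each with at least $m$ marks. The children are the nonempty sets among the following three.

- $M$ consists of the upper halves between $\alpha$ and $\beta$.
- $L$ consists of the whole cells to the left of the bar and one half in each column between $\alpha$ and $\gamma$: the lower half if $\alpha<\gamma$, the upper half if $\gamma<\alpha$.
- $R$ consists of the whole cells to the right of the bar and one half in each column between $\beta$ and $\gamma$: the lower half if $\gamma<\beta$, the upper half if $\beta<\gamma$.

```
              +-------+-----+                 +----+--------+
              |       :     |                 |    :        |
  +-----+-----+   M   :     |     +-----+-----+ M  :   R    |
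  |     :             :  R  |     |     :          :        |
  |  L  +========+====+     |     |     +==========+===+    |
  |              :          |     |   L                :    |
  +--------------+----------+     +--------------------+----+
        α     σ  γ    β                 α     σ    β   γ
```
*Two instances of Case 2. The bar is drawn with "=" and the rays with ":".*

By (a), each of $\alpha,\beta$ that does not contain an end of $W$ borders a cell with at most $m$ marks above height $y$. Call the part of that cell's side above $y$ a *ray*; it may be empty. Likewise, $\gamma$ carries a ray from the floor up to height $y$. By (C), $T$ meets each ray at most $m+6\le2m$ times. The children meet one another only along the bar and the rays.

Each child is a rectangle or an L-shape, and its step, if any, lies in a ray or in the step of $W$:

- $M$ has a flat floor. Its only possible step is that of $W$.
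- The whole cells of $R$ have ceiling $B$, since $\beta>\sigma$. If $R$ has lower halves, its floor is flat and its only possible step is the ray on $\beta$. If it has upper halves, its ceiling is flat and its only possible step is the ray on $\gamma$.
- The whole cells of $L$ have ceiling $A$, since $\alpha\le\sigma$. If $L$ has upper halves, its ceiling is flat and its only possible step is the ray on $\gamma$. If it has lower halves, its floor is flat and its only possible step lies on $\alpha$, between heights $y$ and $A$. For $y\le A$, this lies in the ray on $\alpha$. For $y>A$, (b) forces $\alpha=\sigma$, so it lies in the step of $W$.

Each end of a child lies in an end of $W$, or is covered by at most two rays together with the step of $W$. So $T$ meets it at most $6m$ times, and the children are good.

**Termination and total length.** Count the columns of a window plus the marks of its cells. This number decreases from parent to child: a column is lost in Case 1, and a mark is lost in Case 2 by (c). So the tree is finite.

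The mark in (c) is interior to a cell before the bar is drawn and never afterwards. Different bars therefore use different marks, and by (G) they have different heights.

If $q\ge1$ bars traverse a column, they divide it into $q+1$ leaves, each with at least $m$ marks. Summing over the columns gives $\Lambda\le\delta\cdot\#\{\text{marks}\}/m$. Now apply (1). ∎

## 4. Proof of Theorem 2

Take the tree of Lemma 4. Say that a bar or leaf is *within* $W$ if it occurs in the subtree rooted at $W$. This includes the bar that cuts $W$ itself. Property 2 gives:

> **(∗)** The relative interior of a bar or leaf lies in the interior of $W$ if the bar or leaf is within $W$. Otherwise it is disjoint from the interior of $W$.

By property 3 and (G), $T$ crosses every bar, and never at a vertex of $T$ or on a gridline. Since the bars have different heights, each horizontal side of a window lies in a single bar or on the boundary of the root.

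**Step 1: cross each bar at most twice.** Give each bar two *rails*, its translates up and down by a sufficiently small distance. Join the rails by a vertical *rung* through the mark on the bar. Whenever $T$ crosses the bar, it passes from one rail to the other in the interior of a column. Replace this passage by a walk along the first rail to the rung, across the rung, and along the second rail to where the passage ended.

Subdivide the rails at the rung and at the ends of all passages. The new closed walk is then a connected multigraph with even degrees. While a rung or a piece of rail has at least three copies, delete two of them. This preserves connectivity and parity. Let $T'$ be an Euler tour of the result.

The curve $T'$ passes through every vertex of $T$. It meets each bar once or twice, on the rung. Each rail is used at most twice, and a rung is no longer than a passage that it replaces. Hence
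$$|T'|\le|T|+4\Lambda .$$

Now count how often $T'$ meets the boundary of a window $W$ of the tree.

- It meets the at most three horizontal sides at most $6$ times.
- The remaining parts of $T$ meet the vertical sides at most $6m+6m+2m=14m$ times.
- The rails contribute at most $12$ meetings with the vertical sides.

To see the last bound, note that the used part of a rail lies strictly between the ends of its bar. As the rails are close to the bars, that part can meet a vertical side only if the relative interior of the bar does. By (∗), this happens only at a corner of $W$. There are at most six corners. Each lies on at most one bar and accounts for one rail, used at most twice.

In total there are at most $14m+18$ meetings. So $T'$ has at most $7m+9$ maximal arcs in the interior of $W$.

**Step 2: define the order.** Let $S(W)$ be the set of segments contained in the interior of $W$. The *home* of a segment is the deepest window $W$ for which it belongs to $S(W)$. Let $H(W)$ be the set of segments with home $W$. No segment lies on a gridline, so there are three possibilities.

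- If $W$ is a leaf, then $H(W)=S(W)$ has at most one element, by the choice of $\delta$.
- If $W$ is cut without a bar, then $H(W)$ is empty.
- If $W$ is cut with a bar, then $H(W)$ consists of the segments of $S(W)$ that meet the bar.

Traverse $T'$ once. List each segment whose home is a leaf on first reaching its vertex of $T$. On first crossing the bar of a window $W$, list all of $H(W)$ from left to right. This defines an order $\pi$.

To visit $H(W)$, make a detour from the crossing point to the left end of the bar, then to its right end, and back. The detour is twice as long as the bar. Therefore
$$\mathrm{cost}(\pi)\le|T'|+2\Lambda\le|T|+6\Lambda\le\Bigl(1+\frac6m\Bigr)|T|+\frac{6n\delta}{m}.$$
This is the required bound, up to an arbitrarily small additive error.

**Step 3: the order is $8m$-simple.** By (∗), a segment is listed at an interior point of $W$ exactly when it belongs to $S(W)$. Each maximal arc of $T'$ in the interior of $W$ thus gives at most one run of $S(W)$, and the starting point of the traversal may split one run in two. So $S(W)$ has at most $7m+10\le8m$ runs.

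A window is a union of at most two rectangles side by side, so $S(W)$ is a union of two blocks. Suppose $W$ has a bar at height $y$. Every initial part of $H(W)$, taken from left to right, is the intersection of $S(W)$ with a block $\{j\in I: b_j\le y\le t_j\}$. If nonempty, it belongs to $\mathcal F$ and forms a single run. Adding one segment at a time shows that every nonempty $H(W)$ is $8m$-simple.

Finally, $S(W)$ is the disjoint union of $H(W)$ and the sets $S(W')$ of at most three children $W'$. Discard the empty sets among these. By induction from the leaves, every nonempty $S(W)$ is $8m$-simple. At the root, this says that $\pi$ is $8m$-simple. This proves Theorem 2, and with it Theorem 1. ∎
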